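\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ip}[1]{\langle #1\rangle}
\begin{document}
\title{A short proof of Markovianity and ergodicity\\ for a surface growth PDE}
\author{Claude}
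\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bl\"omker, Flandoli and Romito showed that a stochastic surface growth
equation has Markov families of energy solutions. For non-degenerate noise
each family is strong Feller and, in the absence of the linear instability,
has exactly one invariant measure. We give a short self-contained proof of
all these statements, built on one deterministic comparison inequality.
The proof also gives a finite second moment for the invariant measure.
\end{abstract}

\section{Introduction}
The subject of this paper is the equation
\begin{equation}\label{e:main}
\dot h=-h_{xxxx}-\nu h_{xx}+(h_x^2)_{xx}+\eta ,
\end{equation}
a model for the height of a growing amorphous film \cite{RLH}. The function
$h$ is $L$-periodic with mean zero, and the Gaussian noise $\eta$ may be as
rough as space-time white noise. The linear instability is present for
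$\nu=1$ and absent for $\nu=0$. Weak solutions are controlled through the
identity
\begin{equation}\label{e:cancel}
\int_0^L v_x^2\,v_{xx}\,dx=0 .
\end{equation}
Their uniqueness is not available, so the Markov property has to be obtained
by selection.

\subsubsection*{Known results on the model}
Bl\"omker \& Hairer \cite{BH} constructed stationary solutions as Galerkin
limits. The Markov theory is due to Bl\"omker, Flandoli \& Romito \cite{BFR},
who adapted the approach of Flandoli \& Romito \cite{FR} to the
Navier--Stokes equations. That approach was developed further by Romito
\cite{Rom08,Rom11}, and the selection principle behind it was revisited by
Cardona \& Kapitanski \cite{CK}. See \cite{BR} for a survey of the model.
We know of no other proof of the results of \cite{BFR}.

\subsubsection*{Main results}
We prove the following results of \cite{BFR}, for the same class of
solutions. They carry the same numbers as in the arXiv version of that paper.
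\begin{itemize}
\item For every bounded diagonal covariance there is an almost sure Markov
family of energy martingale solutions, indexed by all initial conditions in
$L^2$ (Theorem \ref{t:markov}).
\item If the noise is non-degenerate, \emph{every} such family is strong
Feller in $H^1$ (Theorem \ref{t:feller}).
\item If moreover $\nu=0$, every such family has a unique invariant measure.
It is carried by $H^\gamma$ for all $\gamma<\frac32$ and has full support in
$H^1$ (Theorem \ref{t:inv} and Corollary \ref{c:unique}).
\end{itemize}
Remark \ref{r:degenerate} discusses the role of non-degeneracy in the last
item. The proofs use only textbook results, and nothing from \cite{BFR} or
\cite{FR}.

\subsubsection*{A comparison with previous proofs}
The energy inequality is a property of a single path. It bounds the distance
from a solution $h$ to any path $u$ that has the same rough part as the
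Ornstein--Uhlenbeck process $z$ (Proposition \ref{p:compare}). The path $u$
need not solve an equation and need not be adapted. Four choices supply all
the estimates on weak solutions.
\begin{center}
\begin{tabular}{ll}
\emph{choice of $u$}&\emph{consequence}\\\hline
$z$ itself&compactness\\
the local mild solution&weak--strong uniqueness\\
a smooth path plus a small error&irreducibility\\
$z$ minus a moving average of $z$&the long time bound
\end{tabular}
\end{center}

The last line gives the largest saving. In \cite{BFR} tightness of the time
averages takes a modified Gronwall lemma, three comparison ODEs, a passage to
the stationary Ornstein--Uhlenbeck process, the ergodic theorem and a
specially constructed concave moment. Here $u$ is small at all times, the
dissipation absorbs the non-linear term, and a second moment follows directly.

For the strong Feller property we steer one local solution onto another by an
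explicit shift of the noise. This replaces the cut-off equation, its
derivative flow, the Bismut--Elworthy--Li formula and the exit time estimates
of \cite{BFR,Rom11}. For the Markov property, compactness, shifts and
concatenations are treated path by path, so no moment bounds are needed. The
selection then takes a few lines, and the abstract theorem on pre-Markov
families is not used.

Several ideas are borrowed. Proposition \ref{p:compare} is a relative energy
inequality in the tradition of Leray, Prodi and Serrin. Lemma \ref{l:split}
extends an observation of Romito \cite{Rom10} and \cite[Lemma 2.9]{BFR}.
Subtracting a path that is small in the non-linear term goes back to Hopf's
treatment of boundary data. For SPDEs it has been done by a random damping, a
device of Da Prato and Debussche mentioned in \cite[Remark 5.4]{BFR} for
bounded time intervals, and by adaptive frequency cut-offs in Hairer \& Rosati
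\cite{HR} and Hairer \& Zhao \cite{HZ}. The steering argument is a coupling by
change of measure, as in Wang \cite{Wang}, and is close to Hairer \& Mattingly
\cite{HM}. The reduction of the strong Feller property to short times is from
\cite{FR}. The selection rule is Krylov's \cite{Kry}, \cite[Chapter 12]{SV}.

\subsubsection*{Layout of the paper}
Section \ref{s:mp} defines solutions and proves the comparison inequality.
Sections \ref{s:markov}, \ref{s:feller} and \ref{s:inv} contain the three
theorems. Two routine lemmas, which depend only on Section \ref{s:mp}, are
left to Section \ref{s:apriori}.

\section{The martingale problem}\label{s:mp}
\subsection{Notations and assumptions}
Let $H^s$ be the Sobolev space of $L$-periodic functions of mean zero, with
norm $|u|_s=|(-\partial_x^2)^{s/2}u|$, where $|\cdot|$ is the $L^2$ norm. Put
$H=H^0$. Let $(e_k)_{k\ge1}$ be its trigonometric basis and $\Pi_N$ the
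projection on the first $N$ modes. We write $L^pH^s$ for $L^p(0,T;H^s)$; when
no interval is specified, $T$ is arbitrary and finite. Set
\[
A=-\partial_x^4,\quad S(t)=\e^{tA},\quad
If(t)=\int_0^tS(t-r)f(r)\,dr,\quad F(u)=(u_x^2-\nu u)_{xx}.
\]
Recall that $|S(t)u|_{s+r}\le Ct^{-r/4}|u|_s$ for $r\ge0$. For $x\in H$ and
$f\in L^2H^{-2}$, the solution $w=Sx+If$ of $\dot w=Aw+f$ lies in
$L^2H^2\cap C([0,T];H)$ and depends continuously on $(x,f)$.

Fix any $\gamma\in(\frac54,\frac32)$. The embedding $H^{\gamma-1}\subset L^4$
and Agmon's inequality give
\begin{equation}\label{e:sob}
|u_xw_x|\le C|u|_\gamma|w|_\gamma,\qquad
|w_x|_{L^\infty}\le C|w|^{1/4}|w|_2^{3/4}.
\end{equation}

The noise is the time derivative of a $\cQ$-Wiener process, where
$\cQ e_k=\alpha_k^2e_k$ and the numbers $\alpha_k\ge0$ are bounded. By Lemma
\ref{l:ou}, the associated Ornstein--Uhlenbeck process $\int_0^tS(t-r)\,dW(r)$
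has its paths in
\[
\cZ=\{z\in C([0,\infty);H^\gamma):z(0)=0\}.
\]
Its law is denoted by $\G$.

\subsubsection{The underlying probability structure}
We record the solution together with its noise. Let
$\Omega=C([0,\infty);H^{-4})\times\cZ$, with the topology of locally uniform
convergence and the natural filtration $(\cB_t)$. For $\omega=(h,z)\in\Omega$
put
\[
v=h-z,\qquad W(t)=z(t)-\int_0^tAz(r)\,dr .
\]
The shift restarts $z$ from zero:
\[
\theta_s\omega=\bigl(h(s+\cdot),\ z(s+\cdot)-S(\cdot)z(s)\bigr).
\]
Consequently
\begin{equation}\label{e:shift}
v\circ\theta_s=v(s+\cdot)+S(\cdot)z(s),\qquad
W\circ\theta_s=W(s+\cdot)-W(s).
\end{equation}
If $\omega'=(h',z')$ and $h'(0)=h(s)$, we write $\omega\otimes_s\omega'$ for the
path that equals $\omega$ on $[0,s]$ and is mapped to $\omega'$ by $\theta_s$.

\subsection{Solutions to the martingale problem}
Call $\omega$ a \emph{weak path} if $v\in L^\infty H\cap L^2H^2$ and
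$\dot v=Av+F(h)$ in distributions. Then $v$ is weakly continuous in $H$, and
\[
\dot v=Av+R_{xx}+(2v_xv_{xx})_x,\qquad R=2v_xz_x+z_x^2-\nu h .
\]
By \eqref{e:sob}, $R\in L^2L^2$ and $|v_xv_{xx}|\le C|v|^{1/4}|v|_2^{7/4}$.
Together with \eqref{e:cancel} this gives
\begin{equation}\label{e:vdot}
\dot v\in L^2H^{-2}+L^{8/7}H^{-1},\qquad
\ip{\dot v,v}=-|v_{xx}|^2+\ip{R,v_{xx}} .
\end{equation}
In particular $\ip{\dot v,v}$ is locally integrable, and we can define
\[
\cE_t(v)=\frac12|v(t)|^2-\int_0^t\ip{\dot v,v}\,dr .
\]

\begin{definition}[energy path]
A time $s$ is \emph{regular} for a weak path if $\cE_t(v)\le\cE_s(v)$ for all
$t\ge s$. An \emph{energy path} is a weak path for which $0$ and almost every
$s>0$ are regular. The set of energy paths with $h(0)=x$ is $\cS_x$.
\end{definition}

Lemma \ref{l:paths} shows that $\{(x,\omega):\omega\in\cS_x\}$ is closed in
$H\times\Omega$. So each $\cS_x$, and the set of all energy paths, is Borel.

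\begin{definition}[energy martingale solution]
For $x\in H$, let $\cC(x)$ be the set of probability measures $P$ on $\Omega$
such that $P[\cS_x]=1$ and $W$ is a $\cQ$-Wiener process for $(\cB_t)$. The
latter means that
\begin{equation}\label{e:wiener}
\E^P\bigl[\e^{i\ip{W(t)-W(r),\varphi}}\,\big|\,\cB_r\bigr]
=\e^{-\frac12(t-r)\ip{\cQ\varphi,\varphi}}
\end{equation}
for all $r\le t$ and all trigonometric polynomials $\varphi\in H$. Under such
a $P$ the law of $z$ is $\G$.
\end{definition}

\begin{remark}[Agreement with the original definition]
The laws of $h$ under $P\in\cC(x)$ are exactly the energy martingale solutions
of \cite[Definition 2.5]{BFR}. Indeed, in both settings
$W(t)=h(t)-x-\int_0^t(Ah+F(h))\,dr$, so $W$ and $z$ are adapted functionals of
$h$ and the two filtrations agree up to null sets. The martingale problem of
\cite{BFR} is then \eqref{e:wiener}, the regularity required of $v$ is the
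same, and by \eqref{e:vdot} so is the energy functional. The energy inequality
is required there to hold a.s., for each $s$ outside a null subset of
$(0,\infty)$ and each $t\ge s$. Since $t\mapsto\cE_t(v)$ is lower
semi-continuous, rational $t$ suffice, so this says that each such $s$ is a.s.\
regular. By Fubini's theorem that is equivalent to $P[\cS_x]=1$. In particular
the notion of solution does not depend on $\gamma$.
\end{remark}

Call $w$ \emph{admissible} on $[0,T]$ if $w\in L^2H^2\cap L^8H^\gamma$ and
$\dot w\in L^2H^{-2}$. Such a $w$ is continuous in $H$.

\begin{lemma}\label{l:split}
For a weak path and an admissible $w$, the difference $\cE_t(v-w)-\cE_t(v)$
does not depend on $t$.
\end{lemma}
\begin{proof}
The claim is that $\frac12|w|^2-\ip{v,w}$ is a primitive of
$\ip{\dot w,w-v}-\ip{\dot v,w}$. This holds with $\Pi_Nw$ in place of $w$,
because the Fourier coefficients of $v$ and $w$ are absolutely continuous. Let
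$N\to\infty$. Dominated convergence applies by \eqref{e:vdot}, since
$w\in L^2H^2\cap L^8H^1$.
\end{proof}

\begin{proposition}[Comparison inequality]\label{p:compare}
Let $(h,z)$ be an energy path and let $w$ be admissible on $[0,T]$. Put
\[
u=z+w,\qquad d=h-u,\qquad \rho=\dot w-Aw-F(u).
\]
There is $C_0=C_0(L)$ such that, with $a=C_0(\nu+|u|_1^8)$, for all $t\le T$
\begin{align}
|d(t)|^2+\int_0^t|d|_2^2\,dr
&\le|d(0)|^2+\int_0^t\bigl(a|d|^2+2|\rho|_{-2}^2\bigr)\,dr,\label{e:compare}\\
|d(t)|^2+\int_0^t|d|_2^2\,dr
&\le\Bigl(|d(0)|^2+2\int_0^T|\rho|_{-2}^2\,dr\Bigr)\exp\int_0^Ta\,dr .
\label{e:gronwall}
\end{align}
\end{proposition}
\begin{proof}
We have $d=v-w$ and $\dot d=Ad+F(u+d)-F(u)-\rho$. By \eqref{e:cancel},
\eqref{e:sob} and Young's inequality,
\begin{align*}
\ip{\dot d,d}&=-|d|_2^2+\ip{2u_xd_x-\nu d,d_{xx}}-\ip{\rho,d}\\
&\le-|d|_2^2+C|u|_1|d|^{1/4}|d|_2^{7/4}+(\nu|d|+|\rho|_{-2})|d|_2\\
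&\le-\tfrac12|d|_2^2+\tfrac12a|d|^2+|\rho|_{-2}^2 .
\end{align*}
Lemma \ref{l:split} gives $\cE_t(d)\le\cE_0(d)$, hence \eqref{e:compare}.
Gronwall's lemma gives \eqref{e:gronwall}.
\end{proof}

\section{Existence of Markov solutions}\label{s:markov}
Given a Borel map $x\mapsto P_x\in\cC(x)$ on $H$, write
$\cP_t\phi(x)=\E^{P_x}[\phi(h(t))]$. The map is an \emph{a.s.\ Markov family}
if for each $x$ there is a Lebesgue null set $T_x\subset(0,\infty)$ such that
\begin{equation}\label{e:markov}
\E^{P_x}[\phi(h(t))\,|\,\cB_s]=\cP_{t-s}\phi(h(s))\qquad P_x\text{-a.s.}
\end{equation}
for all $s\notin T_x$, all $t\ge s$ and all bounded Borel $\phi$ on $H$.

\begin{theorem}\label{t:markov}
An a.s.\ Markov family exists.
\end{theorem}

The proof uses two properties of the sets $\cC(x)$.

\begin{lemma}[Compactness]\label{l:compact}
Each $\cC(x)$ is non-empty. If $x_n\to x$ in $H$ and $P_n\in\cC(x_n)$, then a
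subsequence of $(P_n)$ converges weakly to an element of $\cC(x)$.
\end{lemma}
\begin{proof}
Under every $P_n$ the law of $z$ is the same tight measure $\G$. So $(P_n)$ is
tight by Lemma \ref{l:paths}(a). By Skorokhod's representation and Lemma
\ref{l:paths}(b), any limit point is carried by $\cS_x$. Condition
\eqref{e:wiener} passes to the limit, since it can be tested against bounded
continuous $\cB_r$-measurable functions.

For non-emptiness, apply the same argument to the laws of the Galerkin paths
from $x$ (Section \ref{s:galerkin}), with $z$ distributed as $\G$. They satisfy
\eqref{e:wiener} because a Galerkin path is an adapted functional of $z$.
\end{proof}

\begin{lemma}[Disintegration and reconstruction]\label{l:glue}
Let $P\in\cC(x)$ and let $s$ be $P$-a.s.\ regular.
\begin{enumerate}
\item[(a)] The conditional law $P^\omega$ of $\theta_s$ given $\cB_s$ belongs
to $\cC(h(s))$ for $P$-a.e.\ $\omega$.
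\item[(b)] If $y\mapsto P_y\in\cC(y)$ is Borel, then the law $P'$ of
$\omega\otimes_s\omega'$ under $P(d\omega)P_{h(s)}(d\omega')$ belongs to
$\cC(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $S(\cdot)z(s)$ is admissible and solves $\dot w=Aw$. By
\eqref{e:shift}, shifts and concatenations of weak paths are therefore weak
paths, and by Lemma \ref{l:split}, $\cE_t(v\circ\theta_s)-\cE_{s+t}(v)$ is
constant in $t$.

Let $\omega\in\cS_x$ have $s$ as a regular time. It follows that
$\theta_s\omega\in\cS_{h(s)}$. It also follows that
$\omega\otimes_s\omega'\in\cS_x$ for every $\omega'\in\cS_{h(s)}$. Indeed,
$s+r$ is regular for the concatenation whenever $r$ is regular for $\omega'$.
A regular time $r<s$ of $\omega$ stays regular, because
$\cE_t\le\cE_s\le\cE_r$ for $t\ge s$.

It remains to check \eqref{e:wiener}. By continuity of $W$, this condition
amounts to countably many identities, each obtained by testing against a
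bounded $\cB_r$-measurable function $Y$. Since $Y\circ\theta_s$ is
$\cB_{s+r}$-measurable, \eqref{e:shift} shows that each identity holds for
almost every $P^\omega$. For $P'$, condition \eqref{e:wiener} is inherited from
$P$ if $t\le s$ and from $P_{h(s)}$ if $r\ge s$. The case $r<s<t$ follows by
conditioning first on $\cB_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:markov}]
We use the following standard fact \cite[Theorem 28.8]{Kec}. If a Borel subset
of a product $X\times Y$ of Polish spaces has compact sections over the points
of $X$, then its projection on $X$ is Borel, and it contains the graph of a
Borel map defined on that projection.

Take a countable subset of $C_b(H^{-4})$ that separates probability measures.
Enumerate as $(m_n,f_n)$ all pairs of a positive integer and a function of this
subset, and define the continuous functionals
\[
J_n(P)=\E^P\int_0^\infty\e^{-m_nt}f_n(h(t))\,dt .
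\]
By Weierstrass' theorem in the variable $\e^{-t}$ and continuity of the paths,
the sequence $J(P)=(J_n(P))_{n\ge1}$ determines the law of $h(t)$ for every $t$.

By Lemma \ref{l:compact}, $\Gamma_0=\{(x,P):P\in\cC(x)\}$ is closed and has
non-empty compact sections. Obtain $\Gamma_n$ from $\Gamma_{n-1}$ by keeping
the maximisers of $J_n$ in each section. The set of $x$ where the maximum is at
least $c$ is the projection of $\Gamma_{n-1}\cap\{J_n\ge c\}$. So, inductively,
the maximum is a Borel function and $\Gamma_n$ is Borel with non-empty compact
sections. The same then holds for $\bigcap_n\Gamma_n$. Choose a Borel map
$x\mapsto P_x$ with graph in this intersection. Each $P_x$ maximises $J$ over
$\cC(x)$ in the lexicographic order.

Fix $x$, and let $s$ be $P_x$-a.s.\ regular. This covers $s=0$ and, by Fubini's
theorem, almost every $s$. Take $P^\omega$ and $P'$ from Lemma \ref{l:glue}
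with $P=P_x$, and put $D_n=J_n(P_{h(s)})-J_n(P^\omega)$. Then
\[
J_n(P')-J_n(P_x)=\e^{-m_ns}\,\E^{P_x}[D_n].
\]
Suppose that there is a first $n$ for which $D_n$ is not a.s.\ zero. Maximality
of $P_{h(s)}$ gives $D_n\ge0$ a.s., so $J(P')$ is lexicographically larger than
$J(P_x)$. This is impossible. Hence $J(P^\omega)=J(P_{h(s)})$ a.s., which
implies \eqref{e:markov}.
\end{proof}

\section{The strong Feller property}\label{s:feller}
\begin{assumption}\label{a:noise}
The noise is non-degenerate: $\inf_k\alpha_k>0$.
\end{assumption}

Given an a.s.\ Markov family, consider the total variation distance
\[
\Delta_t(x,y)=\sup_{|\phi|\le1}|\cP_t\phi(x)-\cP_t\phi(y)| .
\]

\begin{theorem}\label{t:feller}
Under Assumption \ref{a:noise}, every a.s.\ Markov family satisfies
$\Delta_t(x,y_n)\to0$ whenever $t>0$ and $y_n\to x$ in $H^1$. In particular
$\cP_t\phi$ is continuous on $H^1$ for every bounded Borel $\phi$.
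\end{theorem}

Put $p(\tau)=\G[\sup_{t\le\tau}|z(t)|_\gamma\ge1]$. By continuity of the paths,
$p(\tau)\to0$ as $\tau\to0$.

\begin{lemma}\label{l:short}
Let Assumption \ref{a:noise} hold and let $x\in H^1$. For all sufficiently small
$\tau>0$,
\[
\limsup_{|y-x|_1\to0}\Delta_\tau(x,y)\le6p(\tau).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:feller}]
If $\tau<t$ avoids the null set $T_x\cup\bigcup_nT_{y_n}$, then
\eqref{e:markov} gives $\Delta_t(x,y_n)\le\Delta_\tau(x,y_n)$. Apply the lemma
and let $\tau\to0$ through such values.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:short}]
\emph{Step 1: local solutions.}
Let $\tau\le1$ and let $\|\cdot\|$ be the norm of $L^8(0,\tau;H^\gamma)$. Since
$\gamma<\frac32$, we have $t^{-(\gamma-1)/4}\in L^8(0,1)$ and
$t^{-(\gamma+2)/4}\in L^{8/7}(0,1)$. The smoothing estimate for $S$ and Young's
convolution inequality give
\begin{equation}\label{e:linear}
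\|Sy\|\le C|y|_1,\qquad
\|If\|\le C\tau^{(3-2\gamma)/8}\|f\|_{L^4H^{-2}} .
\end{equation}
Consider only $|y-x|_1\le1$, and fix $M$, independent of $y$ and $\tau$, with
$\|Sx\|+\|Sy\|+2\le M$. Put $\chi(t)=1-t/\tau$ and
\[
G_u(g)=(2u_xg_x+\chi g_x^2-\nu g)_{xx},
\quad\text{so that}\quad F(u+\chi g)-F(u)=\chi G_u(g).
\]
By \eqref{e:sob} and \eqref{e:linear}, for small $\tau$ the maps $IF$ and
$IG_u$, for $\|u\|\le2M$, are $\frac12$-Lipschitz on the closed ball $B$ of
radius $3M$. They vanish at $0$. Fix such a $\tau$.

For $z\in\cZ$ with $\|z\|\le2$, the contraction principle gives a unique
solution $u\in B$ of
\begin{equation}\label{e:mild}
u=Sy+z+IF(u),
\end{equation}
and $\|u\|\le2M$. Its final value $U_y(z)=u(\tau)\in H$ is continuous in $z$.
Put $U_y(z)=0$ if $\|z\|>2$.

The function $w=u-z$ is admissible and has $\rho=0$. So \eqref{e:gronwall}
gives $h(\tau)=U_y(z)$ for every $(h,z)\in\cS_y$ with $\|z\|\le2$. Hence, for
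$|\phi|\le1$,
\begin{equation}\label{e:weakstrong}
|\cP_\tau\phi(y)-\E^\G\phi(U_y(z))|\le2p(\tau).
\end{equation}

\emph{Step 2: steering.}
Work on $(\cZ,\G)$. Let $\bar z$ be $z$ stopped when $|z|_\gamma$ reaches $1$.
Let $u$ solve \eqref{e:mild} with data $(x,\bar z)$, and let $g\in B$ solve
\[
g=S(y-x)+IG_u(g).
\]
Then $\|g\|\le2\|S(y-x)\|\le C|y-x|_1$ for every $z$. The Picard iterations for
$u$ and $g$ are non-anticipating, so $g$ is an adapted continuous process in
$H$. Take $y$ so close to $x$ that $\|g\|\le\tau$ for every $z$, and set
\[
\tilde u=u+\chi g,\qquad \tilde z=z-\tau^{-1}Ig .
\]
By the product rule,
\[
(\partial_t-A)(\chi g)=\chi G_u(g)-\tau^{-1}g=F(\tilde u)-F(u)-\tau^{-1}g .
\]
On the event $\{\sup_{t\le\tau}|z(t)|_\gamma<1\}$ we have $\bar z=z$ on
$[0,\tau]$, so $\tilde u$ solves \eqref{e:mild} with data $(y,\tilde z)$.
Moreover $\tilde u\in B$, and $\|\tilde z\|\le2$ because $\|Ig\|\le\|g\|$.
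Since $\chi(\tau)=0$, we conclude that
\begin{equation}\label{e:meet}
\G[\,U_y(\tilde z)\ne U_x(z)\,]\le p(\tau).
\end{equation}

\emph{Step 3: change of measure.}
The process $\tilde z$ is the Ornstein--Uhlenbeck process driven by
$W-\tau^{-1}\int_0^\cdot g\,dr$. By Assumption \ref{a:noise},
\[
\int_0^\tau|\tau^{-1}\cQ^{-1/2}g|^2\,dr\le\beta:=C\tau^{-2}|y-x|_1^2 ,
\]
a deterministic bound. Girsanov's theorem gives a probability density $D$, with
$\E^\G D^2\le\e^\beta$, under which $\tilde z$ has on $[0,\tau]$ the law that
$z$ has under $\G$. Therefore
\[
|\E^\G\phi(U_y(z))-\E^\G\phi(U_y(\tilde z))|\le\E^\G|D-1|\le(\e^\beta-1)^{1/2}.
\]
Combine this with \eqref{e:meet}, and with \eqref{e:weakstrong} at $x$ and at
$y$. We get $\Delta_\tau(x,y)\le6p(\tau)+(\e^\beta-1)^{1/2}$, and $\beta\to0$
as $y\to x$.
\end{proof}

\subsection{Irreducibility}
The following time-averaged statement is enough for the ergodic theory.

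\begin{proposition}\label{p:support}
Let Assumption \ref{a:noise} hold. If $x\in H^1$, $P\in\cC(x)$ and
$O\subset H^1$ is open and non-empty, then $\int_1^2P[h(t)\in O]\,dt>0$.
\end{proposition}
\begin{proof}
Let $O$ contain the ball of radius $r$ around a trigonometric polynomial $y$.
On $[0,2]$ put
\[
\psi(t)=y+(1-t)^+(\Pi_Nx-y),\qquad z^*=I(\dot\psi-A\psi-F(\psi)).
\]
For every $\varepsilon\in(0,1)$ the event
$\{\sup_{t\le2}|z-z^*|_\gamma<\varepsilon\}$ has positive probability. Indeed,
a centred Gaussian measure on a separable Banach space charges every ball
around $0$, and $z-z^*$ and $z$ have equivalent laws by Girsanov's theorem.

On this event apply \eqref{e:gronwall} with $w=\psi-z^*$. Then $u=\psi+z-z^*$
is bounded in $H^1$ uniformly in $N$ and $\varepsilon$. Also $d(0)=x-\Pi_Nx$,
and $\rho=F(\psi)-F(u)$ satisfies $|\rho|_{-2}\le C_N\varepsilon$. As $\psi=y$
on $[1,2]$,
\[
\int_1^2|h-y|_1^2\,dt\le C|x-\Pi_Nx|^2+C_N\varepsilon^2 ,
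\]
with $C$ independent of $N$. Choose $N$ and then $\varepsilon$ to make this
smaller than $r^2$. Then $h(t)\in O$ for a set of times $t\in[1,2]$ of positive
measure.
\end{proof}

\section{Existence and uniqueness of invariant measures}\label{s:inv}
In this section $\nu=0$, as in \cite[Section 5]{BFR}. A probability measure
$\mu$ on $H$ is \emph{invariant} if $\mu\cP_t=\mu$ for all $t\ge0$.

\begin{theorem}\label{t:inv}
Under Assumption \ref{a:noise}, every a.s.\ Markov family has an invariant
measure $\mu$ with $\int|x|_\gamma^2\,\mu(dx)<\infty$.
\end{theorem}

\begin{remark}\label{r:degenerate}
In \cite{BFR} non-degeneracy is assumed in the abstract, but is not repeated in
the statement of Theorem 5.1. What is proved there for a general covariance is
tightness of the time averages. Proposition \ref{p:moment} below gives this
too, in every $H^\gamma$ with $\gamma<\frac32$. Invariance of a limit point
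needs a Feller property, which both there and here comes from Assumption
\ref{a:noise}. We do not claim invariance for degenerate noise.
\end{remark}

\begin{cor}\label{c:unique}
Under Assumption \ref{a:noise}, the invariant measure of an a.s.\ Markov family
is unique, and it charges every non-empty open subset of $H^1$.
\end{cor}

Since $\gamma$ was arbitrary, this measure has a second moment in $H^\gamma$
for all $\gamma<\frac32$.

\subsection{The proofs of Theorem \ref{t:inv} and Corollary \ref{c:unique}}
The next estimate uses neither Assumption \ref{a:noise} nor the Markov property.

\begin{proposition}\label{p:moment}
There is a constant $C$ such that for all $x\in H$, $P\in\cC(x)$ and $T\ge1$,
\[
\E^P\int_0^T|h|_\gamma^2\,dt\le C(|x|^2+T).
\]
\end{proposition}
\begin{proof}
By Poincar\'e's inequality there is $\varepsilon\in(0,1]$ such that
$|u|_\gamma\le\varepsilon$ implies $C_0|u|_1^8|d|^2\le\frac12|d|_2^2$ for all
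$d\in H^2$. Suppose that $u-z$ is admissible, $u(0)=0$ and
$|u|_\gamma\le\varepsilon$ at all times. Then \eqref{e:compare} gives
\begin{equation}\label{e:absorb}
\frac12\int_0^T|h-u|_2^2\,dt\le|x|^2+2\int_0^T|\rho|_{-2}^2\,dt .
\end{equation}
We construct such a $u$ for almost every $z$.

Extend $z$ by zero to negative times and put $z_{r,t}=z(t)-S(t-r)z(r)$. With
$\sigma$ and $K_k$ from Lemma \ref{l:ou}, let
$\delta_k=(\varepsilon/K_k)^{1/\sigma}\le1$ for $k=0,1,\dots$ Then
$\sup_k\E^\G\delta_k^{-2}<\infty$, and
\begin{equation}\label{e:small}
|z_{r,t}|_\gamma\le\varepsilon\qquad
\text{if }|t-k|\le1\text{ and }t-\delta_k\le r\le t .
\end{equation}
Define
\[
u_k(t)=\frac1{\delta_k}\int_{t-\delta_k}^tz_{r,t}\,dr
=z(t)-\frac1{\delta_k}\int_{t-\delta_k}^tS(t-r)z(r)\,dr .
\]
Differentiating the last integral shows that $u_k-z=If_k$, where
$f_k(t)=-z_{t-\delta_k,t}/\delta_k$. Since $f_k$ is continuous in $H^\gamma$,
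the function $u_k-z$ is admissible. By \eqref{e:small},
$|u_k(t)|_\gamma\le\varepsilon$ and $|f_k(t)|_\gamma\le\delta_k^{-1}$ for
$|t-k|\le1$.

Now set $u=\sum_k\chi_ku_k$, where $\chi_k(t)=(1-|t-k|)^+$. These functions sum
to $1$ on $[0,\infty)$, so $u$ has the three required properties. As
$\sum_k\dot\chi_k=0$,
\[
\rho=\sum_k(\chi_kf_k+\dot\chi_ku_k)-F(u),
\qquad\text{so}\qquad
|\rho(t)|_{-2}\le C\sum_{k:\,|t-k|\le1}\delta_k^{-1}.
\]
Thus $\E^P|\rho(t)|_{-2}^2\le C$. Take expectations in \eqref{e:absorb} and use
$|h|_\gamma\le C|h-u|_2+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inv}]
By Proposition \ref{p:moment}, the measures
$\mu_T=\frac1T\int_0^TP_0[h(s)\in\cdot\,]\,ds$, $T\ge1$, have bounded second
moments in $H^\gamma$. So along a sequence $T\to\infty$ they converge weakly on
$H^1$ to a probability measure $\mu$ with the same bound. Let
$\phi\in C_b(H)$ and $t>0$. By \eqref{e:markov},
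\[
\mu_T(\cP_t\phi)=\frac1T\int_0^T\cP_{s+t}\phi(0)\,ds=\mu_T(\phi)+O(t/T).
\]
Since $\cP_t\phi\in C_b(H^1)$ by Theorem \ref{t:feller}, we obtain
$\mu(\cP_t\phi)=\mu(\phi)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:unique}]
Any invariant measure satisfies
$\mu=\int\!\int_1^2P_x[h(t)\in\cdot\,]\,dt\,\mu(dx)$. On an energy path
$h(t)\in H^1$ for a.e.\ $t$, so $\mu[H^1]=1$. Proposition \ref{p:support} then
shows that $\mu$ has full support in $H^1$.

Suppose that $m\ne0$ is a difference of two invariant measures. From $m=m\cP_t$
we get $m^\pm\le m^\pm\cP_t$, with equality because the masses agree. After
normalisation, $m^+$ and $m^-$ are thus invariant, and so fully supported. Take
a Borel set $E$ that carries $m^+$ and is null for $m^-$. The function
$\cP_1\mathbf 1_E$ equals $1$ on a dense subset of $H^1$ and $0$ on another.
This contradicts its continuity.
\end{proof}

\section{A priori estimates}\label{s:apriori}
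\subsection{The Ornstein--Uhlenbeck process}
\begin{lemma}\label{l:ou}
The process $z(t)=\int_0^tS(t-r)\,dW(r)$, extended by zero to $t<0$, has a.s.\
continuous paths in $H^\gamma$. For some $\sigma>0$, each moment of
\[
K_k=1+\sup_{k-2\le r<t\le k+1}\frac{|z(t)-S(t-r)z(r)|_\gamma}{(t-r)^\sigma}
\]
is bounded uniformly in $k\ge0$.
\end{lemma}
\begin{proof}
The $j$th mode is a scalar Ornstein--Uhlenbeck process with rate of order
$j^4$. Hence $\E|z_j(t)|^2\le Cj^{-4}$ and
$\E|z_j(t)-z_j(r)|^2\le C\min(|t-r|,j^{-4})$. For
$\gamma'\in(\gamma,\frac32)$, summation gives
\[
\E|z(t)|_{\gamma'}^2\le C,\qquad
\E|z(t)-z(r)|_{\gamma'}^2\le C|t-r|^{(3-2\gamma')/4}.
\]
By Gaussianity and Kolmogorov's criterion, for $\sigma<(3-2\gamma')/8$ each
moment of the norm of $z$ in $C^\sigma([k-2,k+1];H^{\gamma'})$ is bounded
uniformly in $k$. Take also $\sigma\le(\gamma'-\gamma)/4$, and use
$|y-S(t)y|_\gamma\le t^{(\gamma'-\gamma)/4}|y|_{\gamma'}$.
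\end{proof}

\subsection{Energy paths}\label{s:galerkin}
Given $x\in H$ and $z\in\cZ$, the \emph{Galerkin path} of order $N$ is
$(v+z,z)$, where $v$ solves the ordinary differential equation
\[
\dot v=Av+\Pi_NF(v+z),\qquad v(0)=\Pi_Nx
\]
in $\Pi_NH$. Here $\cE_t(v)$ is constant and $\ip{\dot v,v}=\ip{Av+F(v+z),v}$.
Nothing more is needed in the proof of Proposition \ref{p:compare} when $w=0$.
So \eqref{e:gronwall} holds with $u=z$, and $v$ exists for all times.

\begin{lemma}\label{l:paths}
\emph{(a)} The energy paths and Galerkin paths with $h(0)$ in a given bounded
subset of $H$ and $z$ in a given compact subset of $\cZ$ form a relatively
compact subset of $\Omega$.

\emph{(b)} Let $\omega_n$ be energy paths, or Galerkin paths of orders tending
to infinity. If $\omega_n\to\omega$ in $\Omega$ and $h_n(0)\to x$ in $H$, then
$\omega\in\cS_x$.
\end{lemma}
\begin{proof}
(a) Inequality \eqref{e:gronwall} with $u=z$ and $\rho=-F(z)$ bounds $v$ in
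$L^\infty H\cap L^2H^2$. The estimates leading to \eqref{e:vdot} then bound
$\dot v$ in $L^{8/7}H^{-2}$. Apply the Arzel\`a--Ascoli theorem in $H^{-4}$.

(b) By these bounds $v\in L^\infty H$, $v_n\rightharpoonup v$ in $L^2H^2$, and
$v_n(t)\rightharpoonup v(t)$ in $H$ for each $t$. By interpolation
$v_n\to v$ strongly in $L^2H^\gamma$. So \eqref{e:sob} gives $F(h_n)\to F(h)$
in $L^1H^{-2}$ and $R_n\to R$ in $L^2L^2$. In particular $\omega$ is a weak
path.

Pass to a subsequence with $v_n(s)\to v(s)$ in $H$ for a.e.\ $s$. This
convergence also holds at $s=0$. If such an $s$ is regular for every
$\omega_n$, then for $t\ge s$
\[
\frac12|v_n(t)|^2+\int_s^t|v_n|_2^2\,dr
\le\frac12|v_n(s)|^2+\int_s^t\ip{R_n,(v_n)_{xx}}\,dr .
\]
The right side converges and the left side is weakly lower semi-continuous.
Hence $s$ is regular for $\omega$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BFR} D.~Bl\"omker, F.~Flandoli, M.~Romito, \emph{Markovianity and
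ergodicity for a surface growth PDE}, Ann. Probab. \textbf{37} (2009),
275--313. Numbering refers to arXiv:math/0611021.
\bibitem{BH} D.~Bl\"omker, M.~Hairer, \emph{Stationary solutions for a model of
amorphous thin-film growth}, Stoch. Anal. Appl. \textbf{22} (2004), 903--922.
\bibitem{BR} D.~Bl\"omker, M.~Romito, \emph{Stochastic PDEs and lack of
regularity: a surface growth equation with noise: existence, uniqueness, and
blow-up}, Jahresber. Dtsch. Math.-Ver. \textbf{117} (2015), 233--286.
\bibitem{CK} J.~E.~Cardona, L.~Kapitanski, \emph{Semiflow selection and Markov
selection theorems}, arXiv:1707.04778.
\bibitem{FR} F.~Flandoli, M.~Romito, \emph{Markov selections for the 3D
stochastic Navier--Stokes equations}, Probab. Theory Related Fields
\textbf{140} (2008), 407--458.
\bibitem{HM} M.~Hairer, J.~Mattingly, \emph{The strong Feller property for
singular stochastic PDEs}, arXiv:1610.03415.
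\bibitem{HR} M.~Hairer, T.~Rosati, \emph{Global existence for perturbations of
the 2D stochastic Navier--Stokes equations with space-time white noise},
Ann. PDE \textbf{10} (2024).
\bibitem{HZ} M.~Hairer, W.~Zhao, \emph{Ergodicity of 2D singular stochastic
Navier--Stokes equations}, arXiv:2411.03482.
\bibitem{Kec} A.~S.~Kechris, \emph{Classical Descriptive Set Theory},
Springer, 1995.
\bibitem{Kry} N.~V.~Krylov, \emph{The selection of a Markov process from a
Markov system of processes, and the construction of quasidiffusion processes},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{37} (1973), 691--708.
\bibitem{RLH} M.~Raible, S.~J.~Linz, P.~H\"anggi, \emph{Amorphous thin film
growth: minimal deposition equation}, Phys. Rev. E \textbf{62} (2000), 1691.
\bibitem{Rom08} M.~Romito, \emph{Analysis of equilibrium states of Markov
solutions to the 3D Navier--Stokes equations driven by additive noise},
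arXiv:0709.3267.
\bibitem{Rom10} M.~Romito, \emph{Existence of martingale and stationary
suitable weak solutions for a stochastic Navier--Stokes system}, Stochastics
\textbf{82} (2010), 327--337.
\bibitem{Rom11} M.~Romito, \emph{Critical strong Feller regularity for Markov
solutions to the Navier--Stokes equations}, arXiv:1003.4623.
\bibitem{SV} D.~W.~Stroock, S.~R.~S.~Varadhan, \emph{Multidimensional Diffusion
Processes}, Springer, 1979.
\bibitem{Wang} F.-Y.~Wang, \emph{Harnack inequality and applications for
stochastic generalized porous media equations}, Ann. Probab. \textbf{35}
(2007), 1333--1350.
\end{thebibliography}
\end{document}
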